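# All dark states of coupled atomic-molecular Bose-Einstein condensates in a one-dimensional potential, and their instability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three-component mean-field model of an atomic Bose-Einstein condensate that is Raman-coupled to a molecular condensate in a one-dimensional potential. We determine all its dark states, without an ansatz and without assuming that they are real or stationary. Apart from two explicit exceptional systems, a static potential supports at most one localized dark state. We then prove that, for any nonzero decay rate of the excited molecules, every solution with finite particle number converges weakly to this state or to the vacuum. Every perturbation that does not add particles, other than a global phase rotation, destroys the dark state. Periodic dark states on a ring are also unstable at two-photon resonance. Finally, the three localized states given explicitly by Zhang *et al.* have exponentially growing modes at unit Rabi coupling, even without decay.

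## I. Introduction

Coherent coupling of atoms to molecules in a Bose-Einstein condensate is a matter-wave analog of second-harmonic generation [1]. In two-color photoassociation, the conversion passes through a short-lived excited molecular level. Stimulated Raman adiabatic passage avoids the resulting loss by keeping the system in a dark state, in which interference leaves this level empty [2,3]. Atom-molecule dark states have been observed in rubidium [4], and a collisional version was recently realized in cesium [5].

Most of the theory concerns uniform or few-mode systems, where collisions and nonlinear resonances can destabilize the dark state [6–8]. In a potential the problem is overdetermined, because one wave function has to solve two equations. Cruz and Konotop [9] reduced the stationary problem to one ordinary differential equation and reported stable localized dark states in a class of traps. Zhang, Chen, Li, Wen and Liu [10] used an elliptic-function ansatz to obtain dark states in periodic, single-well and double-well potentials. They left the stability of their localized states as an open problem.

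The purpose of this paper is to find all dark states and to decide whether they survive perturbations. We obtain four results.

1. Every dark state is a rigidly translated profile with a linear phase, and its potential is given by an explicit formula.
2. Outside two exceptional systems, a static potential has at most one localized dark state. An exactly harmonic trap has none unless the three ground-state collision constants vanish.
3. With any amount of spontaneous emission, that state is nonlinearly unstable, whatever the Rabi frequencies, detunings and collision constants. Its particle number is the sharp threshold below which every solution disappears locally.
4. The three explicit localized states of Ref. [10] are linearly unstable at unit Rabi coupling in the lossless model used there.

The stationary reduction is due to Ref. [9], and we claim no novelty for individual stationary profiles. To our knowledge, the completeness, uniqueness and instability results are new. The mechanism behind the third result resembles the one-sided instability of embedded solitons described by Yang, Malomed and Kaup [11]. Its proof uses LaSalle's invariance principle [12] and weak continuity of the flow, which Goubet and Molinet established for the scalar cubic equation [13].

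Section II introduces the model and derives the equation obeyed by every dark state. Section III solves this equation and treats uniqueness and stability. Section IV summarizes the results and their limits.

## II. The model and the dark-state equation

Let $\psi_1,\psi_2,\psi_3$ describe atoms, ground-state molecules and excited molecules. In dimensionless form,

$$
\begin{aligned}
i\partial_t\psi_1&=\Big(-\partial_x^2+V+\sum_l g_{1l}|\psi_l|^2\Big)\psi_1-2\beta\kappa\,\psi_1^*\psi_3,\\
i\partial_t\psi_2&=\Big(-\tfrac12\partial_x^2+2V+\delta+\sum_l g_{2l}|\psi_l|^2\Big)\psi_2-\beta\psi_3,\\
i\partial_t\psi_3&=\Big(-\tfrac12\partial_x^2+2V+\Delta-i\gamma+\sum_l g_{3l}|\psi_l|^2\Big)\psi_3-\beta(\psi_2+\kappa\psi_1^2).
\end{aligned}\tag{1}
$$

The collision constants $g_{jl}=g_{lj}$ and the detunings $\delta,\Delta$ are arbitrary real numbers. The couplings $\beta,\kappa$ are positive, and $\gamma\ge0$ describes spontaneous emission.

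Reference [10] has $\gamma=\delta=\Delta=g_{3l}=0$. Its relation $\phi_2=-\Omega\phi_1^2/2$ corresponds to $\kappa=|\Omega|/2$, the sign being absorbed in the molecular fields. If time is measured in units of $2/\Omega_2$, which is how we read its scaling, then $\beta=1$.

We assume that $V=V_0+V_b$ is real, that $V_b$ is bounded, and that $V_0$ is smooth with bounded derivatives of every order $\ge2$. This includes wells, lattices, harmonic traps and their sums.

Write Eq. (1) as $i\partial_t\Psi=H_0\Psi+\mathcal G(\Psi)$, where $H_0$ contains the kinetic terms and $V_0$. For short times the kernel of $e^{-itH_0}$ is bounded by $c|t|^{-1/2}$ [14]. The standard Strichartz contraction argument [15] therefore gives, for all $L^2$ data, a unique solution in $C([0,\tau];L^2)\cap L^6([0,\tau]\times\mathbb R)$. Moreover, $\mathcal G(\Psi)\in L^2([0,\tau]\times\mathbb R)$. The time $\tau$ and the bounds on these norms depend only on a bound for the $L^2$ norm of the data. The particle number obeys

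$$
N=\int\big(|\psi_1|^2+2|\psi_2|^2+2|\psi_3|^2\big)dx,\qquad \frac{dN}{dt}=-4\gamma\|\psi_3\|^2, \tag{2}
$$

so solutions exist for all $t\ge0$.

A *dark state* is a solution on a time interval with $\psi_3\equiv0$ and $\psi_1(\cdot,t)\not\equiv0$. It is *localized* if it belongs to the $L^2$ class above. For other dark states we require $\psi_1$ to be continuous in time in $L^2_{\rm loc}$ and locally bounded in time in $H^1_{\rm loc}$.

Put $\psi=\psi_1$ and $n=|\psi|^2$. In a dark state the third equation gives $\psi_2=-\kappa\psi^2$, and the first two become

$$
\begin{aligned}
i\partial_t\psi&=-\psi''+W_1\psi, & W_1&=V+g_{11}n+g_{12}\kappa^2n^2,\\
i\partial_t(\psi^2)&=-\tfrac12(\psi^2)''+W_2\psi^2, & W_2&=2V+\delta+g_{12}n+g_{22}\kappa^2n^2 .
\end{aligned}\tag{3}
$$

We want to eliminate the time derivative, which requires $\psi'\in L^2_{\rm loc}$. The long-time limits in Sec. III C are not known in advance to have this regularity, so we first show that Eq. (3) forces it.

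*Regularity of localized dark states.* Since $\psi^2\in L^6$, we have $\psi\in L^p(dt\,dx)$ for $2\le p\le12$, locally in time. Take a smooth time cutoff $\chi$ and define

$$
Z(r)=\chi(t)\,\psi(X+r/2,t)\,\psi(X-r/2,t).
$$

This is a bounded, continuous, even function of $r$ with values in $\mathcal H=L^2(dt\,dX)$.

The operator $S=i\partial_t+\frac12\partial_X^2-2V_0(X)$ is essentially self-adjoint on $C_c^\infty(\mathbb R^2)$, because $V_0\ge-c(1+X^2)$ [16]. The first equation of (3) gives, in the sense of distributions,

$$
2\,\partial_r^2Z+SZ=G(r),\qquad \|G(r)\|_{\mathcal H}\le c(1+r^2). \tag{4}
$$

Here $G$ consists of the term containing $\dot\chi$ and of $[W_1(X+r/2)+W_1(X-r/2)-2V_0(X)]Z$. Its bound follows from Hölder's inequality and the boundedness of $V_0''$ and $V_b$. In the same way, the second equation of (3) gives $SZ(0)\in\mathcal H$.

Let $z=\Pi Z$, where $\Pi$ is a spectral projection of $S$ onto a bounded interval. Then $2z''+Sz=\Pi G$, and $z'(0)=0$ by evenness.

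For the interval $[0,M]$, the quantity $e=2\|z'\|^2+\langle z,Sz\rangle$ satisfies

$$
|e'|\le\sqrt{2e}\,\|G\|,\qquad e(0)\le\|Z(0)\|\,\|SZ(0)\|.
$$

For the interval $[-M,0)$, we pair the equation with $\zeta^2z$, where $\zeta(r)$ is a cutoff. This gives

$$
\int\zeta^2\|z'\|^2dr\le\int\big(4\zeta'^2\|Z\|^2+\zeta^2\|Z\|\,\|G\|\big)dr .
$$

Both bounds are independent of $M$. Hence $\partial_rZ$ is locally square integrable, and so is $(\partial_x-\partial_y)[\psi(x,t)\psi(y,t)]$.

Integrating against a test function $f(y)$ shows that $\psi'(x)\int f\psi+\psi(x)\int f'\psi$ lies in $L^2_{\rm loc}(dt\,dx)$. Near any given time we can choose $f$ so that the continuous function $\int f\psi$ stays away from zero. Therefore $\psi'\in L^2_{\rm loc}(dt\,dx)$.

*Reduction.* The product rule now applies to every dark state, and the first equation of (3) gives $i\partial_t(\psi^2)=-(\psi^2)''+2\psi'^2+2W_1\psi^2$. Comparison with the second yields, for almost every $t$,

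$$
\tfrac12(\psi^2)''-2\psi'^2=(2W_1-W_2)\psi^2 .
$$

At such a time $\psi$ is continuous in $x$. Wherever it is nonzero, the last equation reads

$$
(\ln\psi)''=An+Bn^2-\delta,\qquad A=2g_{11}-g_{12},\quad B=\kappa^2(2g_{12}-g_{22}). \tag{5}
$$

The right side is bounded on bounded intervals, so $\ln\psi$ cannot diverge at a finite point. Thus $\psi$ has no zeros, and Eq. (5) holds on the whole line.

## III. Exact dark states, their stability, and discussion

### A. The complete family of dark states

The right side of Eq. (5) is real. The phase of $\psi$ is therefore $k(t)x+\theta(t)$, and $u=\ln n$ satisfies

$$
u''=2(An+Bn^2-\delta),\qquad \tfrac14u'^2=C-\delta u+An+\tfrac12Bn^2, \tag{6}
$$

with an integration constant $C$.

Since $\psi'\in L^2_{\rm loc}$, the function $k(t)$ is locally square integrable. The continuity equation becomes $\partial_tn+2k\,\partial_xn=0$, so the density is translated rigidly:

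$$
\psi=\phi(x-q(t))\,e^{i[k(t)x+\theta(t)]},\qquad \dot q=2k . \tag{7}
$$

From now on $n=\phi^2$ denotes the fixed profile. By continuity in $L^2_{\rm loc}$, Eq. (7) holds at every time. Substitution into the first equation of (3) gives

$$
V(x)=U(x-q)-\dot k\,x-\dot\theta-k^2, \tag{8}
$$

where $U=\phi''/\phi-g_{11}n-g_{12}\kappa^2n^2$. By Eq. (6),

$$
U=C-\delta-\delta u+an+bn^2,\qquad a=3g_{11}-2g_{12},\quad b=\kappa^2\big(2g_{12}-\tfrac32g_{22}\big). \tag{9}
$$

Conversely, Eqs. (6)–(9) imply both equations of (3). It remains to describe the profiles.

*Case 1: $\delta=0$.* For $y=1/n$, Eq. (6) is equivalent to

$$
y''=4Cy+2A,\qquad y'^2=4Cy^2+4Ay+2B. \tag{10}
$$

The first of these equations is linear. If a nonconstant profile attains its maximum $m$, say at $x=0$, then $A+Bm<0$ and

$$
\frac1{n(x)}=\frac1m-(A+Bm)\frac{\sinh^2\lambda x}{\lambda^2},\qquad \lambda^2=C=-Am-\tfrac12Bm^2 . \tag{11}
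$$

This profile is exponentially localized for $C>0$, Lorentzian for $C=0$, and periodic with period $\pi/|\lambda|$ for $C<0$. Since $dC/dm=-(A+Bm)>0$ on the allowed interval of $m$, the value of $C$ determines $m$.

The remaining positive solutions of Eq. (10) are constants and the monotone functions $y=ce^{\pm2\lambda x}-A/(2C)$, with $c>0$, $C=\lambda^2>0$, $A\le0$ and $A^2=2BC$. All these shapes are familiar from the cubic-quintic Schrödinger equation [17].

The function $\mathrm{cn}^2$ obeys a linear equation of the form (10) only at zero modulus. The general cn-wave of Ref. [10], for which $1/n\propto B_0+B_1\mathrm{cn}^2$, is therefore a nonconstant dark state only in its trigonometric limit.

*Case 2: $\delta\ne0$.* Equation (6) gives the profile by a quadrature. An integrable profile has a maximum and is even about it. It decreases monotonically on both sides, since a second critical point would make it periodic. Thus $u\to-\infty$.

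For $\delta<0$ this contradicts the second equation of (6). For $\delta>0$ such profiles exist, for example for all small peak densities. They satisfy $u''\to-2\delta$ and have Gaussian tails.

We have proved the following.

**Result 1.** *The dark states of Eq. (1) are exactly the functions (7), with $\psi_2=-\kappa\psi^2$, whose profile solves Eq. (6) on the whole line and whose potential satisfies Eqs. (8) and (9). For $\delta=0$ all profiles are elementary. For $\delta<0$ none is localized.*

### B. Uniqueness in a given potential

Two systems have to be set aside. We call them *exceptional*:

- (E1) $\delta=0$, $a=b=0$, and $V$ is affine. Here $g_{11}:g_{12}:g_{22}=2:3:4$.
- (E2) $\delta>0$, $g_{11}=g_{12}=g_{22}=0$, and $V-\delta^2x^2$ is affine.

For the coefficients in (E1), $U$ is constant. For those in (E2), $n$ is a Gaussian of arbitrary height and $U''=2\delta^2$. By Eq. (8), these two sets of coefficients admit no localized dark state in any other potential.

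For all remaining coefficients we prove two facts about localized profiles:

- (i) $U$ is not a polynomial of degree at most two.
- (ii) If two profiles $n,\tilde n$ with arbitrary centers have $U-\tilde U$ constant, then $n=\tilde n$.

*Case 1: $\delta=0$.* The function $U-C=an+bn^2$ tends to zero and does not vanish identically, which proves (i).

In (ii), this function is the same for both profiles. The centers agree, because a function that is even about two different points is periodic. Its exponential decay rate is $2\lambda$ if $a\neq0$ and $4\lambda$ if $a=0$. This fixes $\lambda\ge0$, and hence $m$.

*Case 2: $\delta>0$.* In (ii) we have

$$
\delta(u-\tilde u)=a(n-\tilde n)+b(n^2-\tilde n^2)+\text{const}, \tag{12}
$$

so $\tilde n/n$ tends to a limit $\rho>0$ as $x\to\infty$. If $\rho=1$, the constant is zero and $\delta|u-\tilde u|\le o(1)|u-\tilde u|$. Then $u=\tilde u$ for large $x$, and hence everywhere.

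Suppose that $\rho\ne1$. Differentiating Eq. (12) twice gives

$$
2\delta\big[A(n-\tilde n)+B(n^2-\tilde n^2)\big]=a(n-\tilde n)''+b(n^2-\tilde n^2)''. \tag{13}
$$

Both profiles satisfy $(n^j)''\sim4j^2\delta^2x^2n^j$. The coefficients $a,A,b,B$ thus multiply functions of exact orders $x^2n$, $n$, $x^2n^2$, $n^2$, each negligible compared with the one before. Hence $a=A=b=B=0$. This forces $g_{11}=g_{12}=g_{22}=0$, which was excluded.

If (i) fails, then $U''$ equals its limit $2\delta^2$. This is Eq. (13) with $\tilde n=0$, and the same contradiction follows.

Now take a localized dark state. If $q(t)$ were not constant, Eq. (8) would make $U''$ invariant under an interval of translations, contrary to (i). So $k=0$, $\dot\theta=-\mu$ is constant, and $V(x)=U(x-q)+\mu$. Fact (ii) then fixes the profile and its center.

**Result 2.** *In a nonexceptional system, either there is no localized dark state, or there is a unique positive function $\phi$ such that all localized dark states are stationary and lie on the circle*

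$$
\mathcal O=\big\{(e^{i\theta}\phi,\,-\kappa e^{2i\theta}\phi^2,\,0):\theta\in\mathbb R\big\}.
$$

*An exactly harmonic trap has no localized dark state unless $g_{11}=g_{12}=g_{22}=0$.*

The last statement follows from (i) and Eq. (8). The potentials called harmonic in Ref. [10] are bounded wells of the form $an+bn^2$ plus a constant.

### C. Dynamics with spontaneous emission

Let $\gamma>0$.

*Case 1: the line.* Consider a nonexceptional system and any solution $\Psi$ with finite particle number. Equation (2) gives

$$
\int_0^\infty\|\psi_3\|^2dt\le \frac{N(0)}{4\gamma}. \tag{14}
$$

Take any sequence $t_j\to\infty$, and write $\Psi_j(t)=\Psi(t_j+t)=e^{-itH_0}f_j(t)$ for $0\le t\le\tau$.

Since $\mathcal G(\Psi_j)$ is bounded in $L^2([0,\tau]\times\mathbb R)$, the $f_j$ are bounded and uniformly Hölder continuous with exponent $1/2$ in $L^2$. Along a subsequence, $f_j(t)$ converges weakly for every $t$ to a Hölder continuous function $f(t)$. Put $\Psi_\infty=e^{-itH_0}f$.

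The convergence $\Psi_j\to\Psi_\infty$ is strong in $L^2([0,\tau]\times[-R,R])$ for every $R$. To see this, let $K$ map $v\in L^2$ to the restriction of $e^{-itH_0}v$ to this rectangle. The kernel of $KK^*$ is that of $e^{-i(t-s)H_0}$. Its part with $|t-s|>\varepsilon$ is bounded, and hence Hilbert–Schmidt. The rest has operator norm at most $2\varepsilon$. So $K$ is compact.

Replacing $f_j$ and $f$ by step functions of mesh $\varepsilon$ causes an error $O(\varepsilon^{1/2})$, uniformly in $j$. On each step the compactness of $K$ applies, which proves the strong convergence.

Together with the uniform $L^6$ bound, this lets us pass to the limit in the quadratic and cubic terms. Thus $\Psi_\infty$ solves Eq. (1) in the $L^2$ class, and its third component vanishes by Eq. (14). It is therefore zero or a localized dark state.

By Result 2, every weak limit point of $\Psi(t)$ lies in $\{0\}\cup\mathcal O$. If $\mathcal O$ exists, the continuous function $|\langle\phi,\psi_1(t)\rangle|$ has no limit points other than $0$ and $\|\phi\|^2$. It must converge to one of them.

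Let $N_*=\int(\phi^2+2\kappa^2\phi^4)dx$. If $\Psi$ approaches $\mathcal O$, then weak lower semicontinuity and Eq. (2) give $N(t)\ge N_*$ for all $t$. If also $N(0)\le N_*$, then $N$ is constant and $\psi_3\equiv0$, so $\Psi(0)\in\mathcal O$.

*Case 2: a ring.* Let $\delta=0$. Take a stationary dark state with a periodic profile (11) on a ring whose length $L$ is a multiple of the period. Define $\mathcal O$ and $N_*$ as before.

Suppose that a solution with $N(0)<N_*$ stays within $H^1$ distance $\varepsilon_0$ of $\mathcal O$ for all $t\geq0$. Its time translates are bounded in $H^1$ and Lipschitz in time in $H^{-1}$, so a subsequence converges uniformly on $[0,1]\times[0,L]$. By Eq. (14) the limit is a dark state, and its particle number is below $N_*$.

For small $\varepsilon_0$ the limiting profile is nonconstant, so it has the form (11) with a peak $\tilde m$ close to $m$. Then $|\tilde\lambda|$ is close to $|\lambda|$. Both are integer multiples of $\pi/L$, so they are equal. It follows that $\tilde m=m$ and that the particle number is $N_*$, a contradiction.

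**Result 3.** *Let $\gamma>0$.*

*(a) In a nonexceptional system on the line, every solution with finite $N$ either approaches $\mathcal O$ weakly in $L^2$ or disappears locally, meaning that*

$$
\Psi(t)\rightharpoonup0,\qquad \int_t^{t+1}\!\!\int_{-R}^{R}|\Psi|^2\,dx\,ds\to0\quad\text{for every }R. \tag{15}
$$

*If there is no localized dark state, Eq. (15) always holds. Otherwise it holds whenever $N(0)\le N_*$ and $\Psi(0)\notin\mathcal O$. In particular, the localized dark state is orbitally unstable.*

*(b) For $\delta=0$, every nonconstant periodic dark state (11) on a ring is orbitally unstable. There is an $H^1$ neighborhood of $\mathcal O$ in which no solution with $N(0)<N_*$ can remain.*

The threshold in (a) is sharp, since the dark state itself survives with $N=N_*$. The argument needs no growing linear mode and gives no rate. It is therefore compatible with linear stability, and with apparent stability over a finite observation time.

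### D. Linear instability without loss

We return to the model of Ref. [10], with $\gamma=\delta=\Delta=g_{3l}=0$. Take a stationary state (11) with $\lambda>0$, and assume that $\beta<2\lambda^2$.

In the rotating frame, a perturbation $p+iw$ with real $p,w$ obeys $\dot p=L_-w$ and $\dot w=-L_+p$. Here $L_+=L_-+D$, and

$$
L_-=\begin{pmatrix}h_1&0&-2\beta\kappa\phi\\0&h_2&-\beta\\-2\beta\kappa\phi&-\beta&h_3\end{pmatrix},\qquad
D=2\begin{pmatrix}g_{11}n&-g_{12}\kappa n^{3/2}&0\\-g_{12}\kappa n^{3/2}&g_{22}\kappa^2n^2&0\\0&0&0\end{pmatrix},
$$

$$
h_1=-\partial_x^2+\frac{\phi''}{\phi},\qquad h_2=-\frac12\partial_x^2+\frac{n''}{2n},\qquad h_3=h_2-g_{12}n-g_{22}\kappa^2n^2 .
$$

The essential spectrum of $L_\pm$ starts at $\min(\lambda^2,2\lambda^2-\beta)>0$. We adapt the index argument of Jones and Grillakis [18], treating even and odd perturbations separately.

Let $Q$ be the projection orthogonal to $n$. Suppose that, in the chosen parity class, there are constants $\Lambda,\nu>0$ with

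$$
\int\frac{n^2\xi'^2}{2+4\kappa^2n}dx\ge\Lambda\|Q(n\xi)\|^2,\qquad
\langle f,h_3f\rangle\ge\nu\|f\|^2\ \ (f\perp n),\qquad \beta^2<\Lambda\nu . \tag{16}
$$

Write $\eta=(\phi\theta_1,n\theta_2,f)$ and $\xi=\theta_2+2\kappa\theta_1$. The first two diagonal terms of $\langle\eta,L_-\eta\rangle$ add up to $E=\int(n\theta_1'^2+\frac12n^2\theta_2'^2)dx$. By the Cauchy–Schwarz inequality, $E$ is at least the integral in Eq. (16). For $f\perp n$ we get

$$
\langle\eta,L_-\eta\rangle\ge E-2\beta\sqrt{E/\Lambda}\,\|f\|+\nu\|f\|^2,
$$

which is positive unless $E=0$ and $f=0$.

Thus $L_->0$ in the odd class. In the even class $L_-$ has at most one negative eigenvalue. A vector in its kernel satisfies $h_2\eta_2=\beta f$, so $f\perp n$. It follows that the kernel is spanned by $\Gamma=(\phi,-2\kappa n,0)$.

Let $Y$ be the part of the parity class orthogonal to $\Gamma$, and let $P$ project onto it. Put $d=1$ in the odd class and $d=2$ in the even class. Assume that $L_+$ is negative definite on a $d$-dimensional subspace of $Y$. On $Y$, consider

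$$
T(\sigma)=L_-+\sigma^2L_-^{-1}+PDP .
$$

Its essential spectrum is positive and bounded away from zero. Its $d$th min-max value is continuous in $\sigma$ and negative at $\sigma=0$. This value is at least $2\sigma-\|D\|$, because $L_-+\sigma^2L_-^{-1}\ge2\sigma$ on a subspace of codimension at most $d-1$.

Hence $T(\sigma)p=0$ for some $\sigma>0$ and $p\neq0$. Applying $L_-$ gives $L_-L_+p=-\sigma^2p$, so $e^{\sigma t}(p,-L_+p/\sigma)$ is a growing mode.

We now verify these assumptions for the three states of Ref. [10], all of which have $\lambda=1$ and $\kappa=1/2$. We use the Pöschl–Teller spectrum: the operator $-\frac12\partial_x^2-\frac12s^2\ell(\ell+1)\,\mathrm{sech}^2(sx)$ has the levels $-\frac12s^2(\ell-j)^2$ for integers $0\le j<\ell$, with parity $(-1)^j$.

The two states in Fig. 3 of Ref. [10] share the profile $n=1/(2+\sinh^2x)$, with $A=-3$ and $B=4$. Put $I_j=\int n^jdx$. Direct integration, together with $\int u''=-4$ and $\int(n^j)''=0$, gives

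$$
I_1=\sqrt2\ln(1+\sqrt2),\quad 4I_2=3I_1-2,\quad 4(j+1)I_{j+2}=3(2j+1)I_{j+1}-2jI_j\quad(j\ge1).
$$

Thus $I_1,\dots,I_6\approx1.246450,\ 0.434838,\ 0.177580,\ 0.077029,\ 0.034508,\ 0.015774$.

For this profile, $h_2=-\frac12\partial_x^2+2-9n+8n^2=\frac12(-\partial_x-u')(\partial_x-u')$. Reversing the factors shows that $h_2$ on $n^\perp$ is unitarily equivalent, with parity reversed, to

$$
\tilde h=-\tfrac12\partial_x^2+2-3n .
$$

Convexity of $\sinh$ gives $n<\frac12\mathrm{sech}^2(x/\sqrt2)$ for $x\ne0$. Comparison with $s=1/\sqrt2$, $\ell=2$ shows that the lowest level of $\tilde h$ exceeds $1$, and that $\tilde h\ge7/4$ on odd functions. Since $2+n\le5/2$, we may take

$$
\Lambda_{\rm even}=7/5,\qquad \Lambda_{\rm odd}>4/5. \tag{17}
$$

*Case 1: the single well of Fig. 3(a).* Here $(g_{11},g_{12},g_{22})=(5/6,\,14/3,\,-20/3)$, and $h_3=-\frac12\partial_x^2+2-(41n-29n^2)/3$. We use the even class. First,

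$$
(41n-29n^2)/3\le5\,\mathrm{sech}^2(2x/3).
$$

Indeed, with $\cosh(2x/3)=1+z$ we have $2/n=4+9z+12z^2+4z^3$, and the inequality becomes

$$
28-82z-17z^2+686z^3+1600z^4+1112z^5+240z^6\ge0 .
$$

The negative terms are dominated by the constant for $z\le0.3$, and by the cubic and quartic terms for $z\ge0.3$. The comparison potential has $\ell<4.27$, so $h_3$ has at most one even level below $0.85$.

Let $\hat n=n/\|n\|$. Then $\langle\hat n,h_3\hat n\rangle=(-14I_3+5I_4)/(3I_2)<-1.61$. As a function of $n\in[0,\frac12]$, the difference $h_3-h_2$ has Lipschitz constant $14/3$. Every even unit vector $f\perp n$ therefore satisfies

$$
|\langle f,h_3\hat n\rangle|^2\le(14/3)^2\big[I_4/I_2-(I_3/I_2)^2\big]<0.23 .
$$

The matrix of $h_3-0.85$ on $\hat n,f$ cannot be negative definite. Hence $\langle f,h_3f\rangle\ge0.85-0.23/2.46>3/4$, and Eq. (16) holds for $\beta\le1$.

With $c=I_2/I_1$, the vectors $v_1=(c\phi,n,0)$ and $v_2=(0,0,n)$ lie in $Y$. They give

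$$
\begin{aligned}
\langle v_1,L_+v_1\rangle&=\tfrac53c^2I_2-\tfrac{28}3cI_3-\tfrac{10}3I_4<-0.74,\\
\langle v_2,L_+v_2\rangle&=-\tfrac{14}3I_3+\tfrac53I_4<-0.70,\\
|\langle v_1,L_+v_2\rangle|&=\beta(1+c)I_2<0.59\,\beta .
\end{aligned}
$$

This matrix is negative definite for $0<\beta\le1$, so the state is unstable throughout that range.

*Case 2: the double well of Fig. 3(b).* Here $(g_{11},g_{12},g_{22})=(-2,-1,-18)$. We use the odd class, where

$$
h_3=\tilde h-5n+\tfrac{25}2n^2\ge\tfrac74-\tfrac12=\tfrac54 .
$$

By Eq. (17), Eq. (16) holds for $\beta\le1$.

Differentiating $h_2n=0$ gives $h_2n'=(9n-16n^2)n'$. Integration by parts gives $\int n'^2n^{j-2}dx=(6I_{j+1}-8I_{j+2})/j$. For $v=(0,2n',n')$ we obtain

$$
\langle v,L_+v\rangle=\int n'^2\big(46n-\tfrac{223}2n^2-4\beta\big)dx<0.61-0.89\,\beta .
$$

The state is therefore unstable for $0.7\le\beta\le1$.

*Case 3: the state of Fig. 4.* The printed solution is $n=\mathrm{sech}^2x$, with $V=-2n-n^2/4$. By Eqs. (6) and (9), it requires $(g_{11},g_{12},g_{22})=(0,1,2)$; the value $g_{22}=20$ stated in Ref. [10] is inconsistent with it. We take $\beta=1$ and use the odd class.

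The function $\xi_0=\tanh x\,\cosh^{2/3}x$ is positive for $x>0$ and solves

$$
-\Big(\frac{n^2\xi_0'}{2+n}\Big)'=\frac{10}9\,n^2\xi_0 .
$$

Writing an odd $\xi$ as $\xi_0$ times an even function and integrating by parts gives $\Lambda=10/9$.

Next, $h_3=-\frac12\partial_x^2+2-4n-\frac12n^2\ge-\frac12\partial_x^2+2-6n$, so $h_3$ has at most one odd level below $2$. Let $f\propto\tanh x\,\mathrm{sech}^{3/2}x$ be normalized. Then

$$
f''=\big(\tfrac94-\tfrac{35}4n\big)f,\qquad h_3f=\big(\tfrac78+\tfrac38n-\tfrac12n^2\big)f .
$$

Under the measure $f^2dx$, the variable $n$ has density $(8/\pi)\sqrt{n(1-n)}$. So $h_3$ has mean $29/32$ and variance $1/512$ in this state. Temple's inequality [16] bounds the lowest odd level from below by

$$
\nu=\frac{29}{32}-\frac{1/512}{2-29/32}=\frac{29}{32}-\frac1{560}>\frac9{10}.
$$

Thus Eq. (16) holds.

The same density gives $\langle h_1\rangle=17/8$, $\langle h_2+n^2\rangle=15/8$, $\langle n^{1/2}\rangle=32/(15\pi)$ and $\langle n^{3/2}\rangle=128/(105\pi)$. For $v=(2f,3f,5f)$,

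$$
\langle v,L_+v\rangle=4\cdot\tfrac{17}8+9\cdot\tfrac{15}8+25\cdot\tfrac{29}{32}-12\langle n^{3/2}\rangle-20\langle n^{1/2}\rangle-30=\frac{577}{32}-\frac{6016}{105\pi}<-0.2 .
$$

This state is unstable as well.

**Result 4.** *In the lossless model with $\beta=1$, each of the three localized dark states given explicitly in Ref. [10] has a positive real eigenvalue of the linearized equations. For the states of Figs. 3(a) and 3(b), this holds throughout $0<\beta\le1$ and $0.7\le\beta\le1$, respectively.*

## IV. Conclusions

We have classified the dark states of the one-dimensional atomic-molecular condensate, including complex and time-dependent ones. Outside two exceptional systems, a static potential has at most one localized dark state. This rigidity makes the state unstable under spontaneous emission: once the particle number falls below $N_*$, there is no smaller dark state to settle into, and the condensate disappears from every bounded region. We have also shown that the three explicit localized states of Ref. [10] are linearly unstable at unit coupling without any loss.

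Several questions remain open. Result 3 gives no lifetime, and it does not say how many particles are lost by emission and how many escape to large distances. We have not decided stability in the exceptional systems (E1) and (E2), which are the only candidates for a stable localized dark state when $\gamma>0$. Without loss, our criterion is only sufficient for instability, and other parameter values may give stable states.

## References

[1] P. D. Drummond, K. V. Kheruntsyan, and H. He, Phys. Rev. Lett. **81**, 3055 (1998).

[2] M. Mackie, R. Kowalski, and J. Javanainen, Phys. Rev. Lett. **84**, 3803 (2000).

[3] H. Y. Ling, H. Pu, and B. Seaman, Phys. Rev. Lett. **93**, 250403 (2004).

[4] K. Winkler *et al.*, Phys. Rev. Lett. **95**, 063202 (2005).

[5] T. Wang, Y. Liu, W. Chen, Z. Zhang, and J. Hu, arXiv:2607.03820.

[6] H. Y. Ling, P. Maenner, and H. Pu, arXiv:cond-mat/0504336.

[7] A. P. Itin and S. Watanabe, Phys. Rev. Lett. **99**, 223903 (2007).

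[8] A. Dey and A. Vardi, arXiv:2003.01981.

[9] H. A. Cruz and V. V. Konotop, Phys. Rev. A **83**, 033603 (2011).

[10] X.-F. Zhang, J.-C. Chen, B. Li, L. Wen, and W. M. Liu, arXiv:1108.5000.

[11] J. Yang, B. A. Malomed, and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).

[12] J. P. LaSalle, IRE Trans. Circuit Theory **7**, 520 (1960).

[13] O. Goubet and L. Molinet, Nonlinear Anal. **71**, 317 (2009).

[14] D. Fujiwara, Duke Math. J. **47**, 559 (1980).

[15] Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987).

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics* (Academic Press), Vol. II, Theorem X.38, and Vol. IV, Theorem XIII.5.

[17] Kh. I. Pushkarov, D. I. Pushkarov, and I. V. Tomov, Opt. Quantum Electron. **11**, 471 (1979).

[18] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).
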